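\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{con}[prop]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SD}{\mathcal{SDH}_{tw}}
\newcommand{\DHa}{\mathcal{DH}_{tw}}
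\newcommand{\piH}{\pi^{\mathcal{H}}}
\newcommand{\wt}{\widetilde}

\title[The cluster structure on the semi-derived Hall algebra]{The quantum cluster algebra structure on the semi-derived Hall algebra by a change of grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Contu's theorem that the twisted semi-derived Hall algebra of bounded complexes of projective modules over a Dynkin quiver is a quantum cluster algebra. We show that the Hall algebra and the cluster algebra are both obtained from the quantum Grothendieck ring by pulling back its grading along the same group homomorphism. The proof also gives a closed formula for the arrows at the frozen vertices of every seed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Semi-derived Hall algebras}
Let $Q$ be a Dynkin quiver, $\fg$ the corresponding simple Lie algebra and $\Bbbk$ a finite field. Put $v=\sqrt{|\Bbbk|}$ and $\F=\mathbb{Q}(v^{1/2})$. Hernandez--Leclerc \cite{HL15} identified the twisted form $\DHa$ of To\"en's derived Hall algebra \cite{Toen} of $D^b(Q)$ with the specialization $\cK_v$ of the quantum Grothendieck ring $\cK_t$ of a category $\mathscr{C}^\Z_\fg$ of modules over the quantum loop algebra of $\fg$. By work of Kashiwara--Kim--Oh--Park \cite{KKOP} and Fujita--Hernandez--Oh--Oya \cite{FHOO}, each chain of $i$-boxes $\fC$ of range $[-\infty,\infty]$ makes $\cK_t$ a quantum cluster algebra, with initial quiver $Q(\fC)$. Its cluster variables are $(q,t)$-characters $L_t(m)$ of simple modules.

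The twisted semi-derived Hall algebra $\SD$, which originates in work of Bridgeland \cite{Bridgeland} and Gorsky \cite{Gorsky}, is built from the category $C^b(\cP)$ of bounded complexes of projective $\Bbbk Q$-modules. It is graded by $G=K_0(C^b(\cP))$. Contractible complexes provide central units $K_{\overline S_j,z}$, indexed by the vertices $j$ of $Q$ and the integers $z$. Setting them equal to $1$ gives a surjection $\piH:\SD\to\DHa$.

\subsection{The quantum cluster algebra structure}
Contu \cite{Contu} lifted the cluster structure along $\piH$. He defined homogeneous lifts $\cL_v(m)$ of the $L_t(m)$ and a quiver $\wt Q(\fC)$, which extends $Q(\fC)$ by frozen vertices $\wt S_{j,z}$. Write $\pi$ for the map sending the new frozen variables to $1$. His main result \cite[Thm.~1.2, Cor.~8.10]{Contu} is the following.

\begin{teo}[proved in subsection \ref{ss_main}]\label{teo_main}
Let $\fC$ be a chain of $i$-boxes of range $[-\infty,\infty]$. There is an isomorphism of $G$-graded $\F$-algebras $\wt\theta$ making the diagram
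\begin{equation}\label{eq_diagram}
\begin{tikzcd}
\cA_v(\wt Q(\fC)) \arrow[d,"\pi",twoheadrightarrow] \arrow[rr,"\wt\theta","\sim"'] & & \SD \arrow[d,"\piH",twoheadrightarrow]\\
\cA_v(Q(\fC)) \arrow[r,"\sim","\varphi_v"'] & \cK_v \arrow[r,"\sim","\Phi"'] & \DHa
\end{tikzcd}
\end{equation}
commute. It sends $X_{\wt S_{j,z}}$ to $K_{\overline S_j,z}$, and every other quantum cluster variable $X$ to $\cL_v(m)$, where $\varphi_v(\pi(X))=L_t(m)$. It is uniquely determined by its values on the initial cluster.
\end{teo}

We also obtain the version for intervals $[a,b]$ with $b$ finite \cite[Thm.~1.1]{Contu}; see Theorem \ref{teo_interval}.

In \cite{Contu}, the interval case comes first and Theorem \ref{teo_main} follows by taking a colimit. The map $\wt\theta$ is prescribed on cluster variables, and then shown to respect all relations and to be bijective. The central step is the computation of the degrees of the cluster variables. It uses framed quivers, the sign-coherence theorem of \cite{DWZ}, and the description of highest monomials by $g$-vectors from \cite{HL16}. The definition of $\cL_v(m)$ is justified there through graded quiver varieties and the degeneration order \cite{KS}.

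\subsection{The argument}
The proof below needs none of these tools. Put $\Gamma=K_0(D^b(Q))$. Then $G=\Gamma[x^{\pm1}]$, and the natural map $G\to\Gamma$ is evaluation at $x=-1$. The ring $\cK_t$ is $\Gamma$-graded, so we can form the subalgebra
\[
\cK_t^\sharp=\bigoplus_{g\in G}(\cK_t)_{g(-1)}\,e^g
\]
of the group algebra $\cK_t[G]$. There are three steps.
\begin{enumerate}
\item A comparison of bases identifies $\SD$ with $\cK_v^\sharp$. The element $\cL_v(m)$ becomes $L_t(m)e^{d(m)}$, where $d(m)$ is the Poincar\'e polynomial of the object of $D^b(Q)$ attached to $m$.
\item Auslander--Reiten triangles show that $d$ is monotone for Nakajima's order.
\item The highest monomial of a sum is the larger of the two highest monomials. By (2), an exchange relation of $\cK_t$ therefore remains an exchange relation, now with coefficients, when each $L_t(m)$ is replaced by $L_t(m)e^{d(m)}$. Thus $\cK_t^\sharp$ is a quantum cluster algebra.
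\end{enumerate}
All seeds play the same role, so we treat the range $[-\infty,\infty]$ directly. Besides standard facts on $D^b(Q)$, $(q,t)$-characters and quantum cluster algebras, we use only the results of \cite{HL15,KKOP,FHOO} which are needed to define $\wt Q(\fC)$ and the bottom row of \eqref{eq_diagram}. From \cite{Contu} we take only definitions.

Several ingredients have antecedents. Step (1) is a choice-free form of Gorsky's tensor product decomposition \cite[Thm.~4.2]{Gorsky}; see also \cite{LP}. The computation behind (2) occurs in the proof of \cite[Prop.~8.6]{Contu}, and the observation on highest monomials and the lifted relations in \cite[Rem.~7.3, Prop.~7.4]{Contu}. Homogenizing a seed by adding frozen rows goes back to Geiss--Leclerc--Schr\"oer \cite[\S10]{GLS}; see also \cite{GL}, \cite[\S7]{Grabowski}, \cite{Francone} and, for rescalings of seed patterns, \cite{Fraser} and \cite[\S4.3]{FWZ}. Our contribution is to observe that the monotonicity of $d$ is enough to make this homogenization commute with mutation, and that the theorem follows.

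\section{Quantum Grothendieck rings and their seeds}\label{sec_K}
Replacing an index $t$ by $v$ always means applying $\F\otimes_{\Z[t^{\pm1/2}]}-$, with $t^{1/2}\mapsto v^{1/2}$. Our conventions for quantum cluster algebras are in Appendix \ref{app}.

\subsection{Highest monomials}
Let $I_\fg$ be the vertex set of $Q$, and write $i\sim j$ for adjacent vertices. Fix integers $\xi_i$ with $\xi_i=\xi_j+1$ for each arrow $i\to j$, and put $\widehat I_\fg=\{(i,p)\in I_\fg\times\Z \mid p\equiv\xi_i \bmod 2\}$. Let $\cM$ be the group of Laurent monomials in variables $Y_{i,p}$, $(i,p)\in\widehat I_\fg$. Those without negative exponents are \emph{dominant} and form the set $\cM^+$. Nakajima's partial order is defined by $m'\le m$ if $m/m'$ is a product of monomials
\[
A_{i,p-1}=Y_{i,p-2}\,Y_{i,p}\prod_{j\sim i}Y_{j,p-1}^{-1},\qquad (i,p)\in\widehat I_\fg .
\]

The ring $\cK_t$ is a subalgebra of a quantum torus $\cY_t$ with $\Z[t^{\pm1/2}]$-basis $\cM$, in which the product of $m$ and $m'$ is a power of $t^{1/2}$ times $mm'$. We say that $f\in\cY_t$ has \emph{highest monomial} $m$ if the coefficient of $m$ in $f$ is a power of $t^{1/2}$ and all other monomials of $f$ are smaller than $m$. Highest monomials are multiplicative.

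By \cite{Nakajima,Hernandez}, the $(q,t)$-characters $M_t(m)$ of standard modules and $L_t(m)$ of simple modules, $m\in\cM^+$, form two bases of $\cK_t$. Both $M_t(m)$ and $L_t(m)$ have highest monomial $m$. Up to a power of $t^{1/2}$, the element $M_t(m)$ is an ordered product of the $L_t(Y_{i,p})$ over the factors $Y_{i,p}$ of $m$. If we expand $f\in\cK_t$ in the basis $(M_t(m'))$, each maximal $m'$ that appears is a monomial of $f$. Hence
\begin{equation}\label{eq_triangular}
f\in\cK_t\text{ has highest monomial }m\quad\Longrightarrow\quad f\in\sum_{m'\le m}\Z[t^{\pm1/2}]\,M_t(m').
\end{equation}

\begin{lem}\label{lem_max}
Suppose that $f_+$, $f_-$ and $f=f_++f_-$ have highest monomials $m_+$, $m_-$ and $m$. Then $m_+$ and $m_-$ are comparable, and $m$ is the larger one.
\end{lem}

\begin{proof}
If they were incomparable, both would occur in $f$, so that $m_\pm\le m$. But $m$ occurs in $f_+$ or in $f_-$, so $m\le m_+$ or $m\le m_-$, a contradiction. Say $m_-\le m_+$. Then all monomials of $f$ are at most $m_+$. The coefficient of $m_+$ is a sum of one or two powers of $t^{1/2}$, hence nonzero.
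\end{proof}

\subsection{Chains of $i$-boxes}
Fix an admissible sequence $\mathfrak s=(i_k,p_k)_{k\in\Z}$ in the sense of \cite{KKOP}. It enumerates $\widehat I_\fg$ in such a way that
\begin{equation}\label{eq_order}
(i,p)\text{ comes before }(i,p+2),\text{ and before }(j,p+1)\text{ for all }j\sim i.
\end{equation}
An \emph{$i$-box} is a finite interval $\fc=[k,l]$ with $i_k=i_l$. Its monomial is $m_\fc=Y_{i_k,p_k}Y_{i_k,p_k+2}\cdots Y_{i_k,p_l}$. A \emph{chain} is a sequence $\fC=(\fc_1,\fc_2,\dots)$ of $i$-boxes such that, for each $s$, the union $\fc_1\cup\dots\cup\fc_s$ is an interval $[a_s,b_s]$ with $s$ elements, in which $\fc_s$ is the largest box with its index $i_k$. The union of all the boxes is the \emph{range} of $\fC$. We put $\fC_s=(\fc_1,\dots,\fc_s)$.

For $b\in\Z$ and $-\infty\le a\le b$, let $\widehat Q^{[a,b]}$ be the quiver with vertex set $J^{[a,b]}=\{(i_k,p_k)\mid k\in[a,b]\}$ and arrows $(i,p)\to(i,p-2)$ and $(i,p)\to(j,p+1)$, $j\sim i$. A vertex $(i,p)$ is mutable if $(i,p-2)\in J^{[a,b]}$, and frozen otherwise. Put
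\[
m_{(i,p)}=\prod_{r\ge p,\ (i,r)\in J^{[a,b]}}Y_{i,r}.
\]
For $(i,p)\in J^{[a,b]}$, these are the monomials of the chain $\fC_-^{[a,b]}$ which starts at $b$ and grows to the left.

\begin{teo}[{\cite[\S8]{KKOP}}]\label{teo_KKOP}
To each chain $\fC$ is attached an ice quiver $Q(\fC)$, whose vertices are the boxes of $\fC$, and a compatible matrix $\Lambda(\fC)$, whose $(\fc,\fc')$-entry depends only on $\fc$ and $\fc'$. The assignment $x_\fc\mapsto[L(m_\fc)]$ embeds the classical cluster algebra of $Q(\fC)$ in the Grothendieck ring of $\mathscr C^\Z_\fg$, and sends each cluster variable to the class of a simple module $L(m)$. Moreover:
\begin{enumerate}
\item[(i)] $Q(\fC_-^{[a,b]})=\widehat Q^{[a,b]}$.
\item[(ii)] A mutable vertex of $Q(\fC_s)$ is mutable in $Q(\fC)$ and has the same incident arrows in both quivers. If the range is $[-\infty,\infty]$, each box is mutable in $Q(\fC_s)$ for large $s$.
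\item[(iii)] The seeds of two chains with the same finite range are related by finitely many mutations, up to renumbering the vertices.
\end{enumerate}
\end{teo}

We call $m$ the \emph{label} of the cluster variable $[L(m)]$, and also of the corresponding quantum cluster variable.

\begin{teo}[{\cite[Thms.~5.16, 6.6, 6.15]{FHOO}}]\label{teo_FHOO}
Suppose that $\fC$ has range $[-\infty,\infty]$ or that $\fC=\fC_-^{[-\infty,b]}$. There is an injective $\Z[t^{\pm1/2}]$-algebra homomorphism $\varphi_t:\cA_t(Q(\fC))\to\cK_t$ sending each quantum cluster variable with label $m$ to $L_t(m)$. In the first case it is bijective.
\end{teo}

By Theorem \ref{teo_KKOP}(ii), the quantum cluster variables of $Q(\fC_s)$ are among those of $Q(\fC)$, with the same labels. So $\varphi_t$ restricts to $\cA_t(Q(\fC_s))$. In particular, it is defined on every $\cA_t(\widehat Q^{[a,b]})$.

\section{The semi-derived Hall algebra and its grading}\label{sec_Hall}
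Write $S_j$, $P_j$, $I_j$ for the simple, indecomposable projective and indecomposable injective $\Bbbk Q$-modules, and $\overline M$ for the class of $M$ in $\Gamma=K_0(D^b(Q))=K_0(\operatorname{mod}\Bbbk Q)$. We identify $G=K_0(C^b(\cP))$ with $\Gamma[x^{\pm1}]$ by sending a complex $C$ to $\deg C=\sum_z\overline{C^{-z}}\,x^z$. The natural map $G\to\Gamma$ is then $g\mapsto g(-1)$. Its kernel $N=(1+x)G$ has the basis
\[
\kappa_{j,z}=(1+x)\,x^z\,\overline S_j,\qquad j\in I_\fg,\ z\in\Z .
\]
Let $N^+$ be the set of sums of these basis elements.

We recall the two Hall algebras, following \cite{Gorsky} and \cite[\S\S3--4]{Contu}. Take the $\F$-vector space on the isomorphism classes of $C^b(\cP)$, respectively of $D^b(Q)$, with the associative product
\[
[A][C]=\omega(A,C)\sum_{\eta\in\operatorname{Ext}^1(C,A)}[B_\eta].
\]
Here $B_\eta$ is the middle term of $\eta$, and $\omega(A,C)$ is $\prod_{r\ge0}|\operatorname{Hom}_{D^b(Q)}(C,A[-r])|^{(-1)^{r+1}}$ times the power of $v$ given by the Euler form. For $D^b(Q)$ this is the $\Gamma$-graded algebra $\DHa$. For $C^b(\cP)$ we get a $G$-graded algebra in which $[U][C]=[U\oplus C]=[C][U]$ whenever $U$ is contractible. Inverting these $[U]$ gives $\SD$. The groups $\operatorname{Ext}^1$ agree in the two categories, so $[C]\mapsto[C]$ defines an algebra homomorphism $\piH:\SD\to\DHa$.

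Contractible complexes are direct sums of shifts $K_{P_j}[z]$, where $K_P$ is the complex $P\xrightarrow{1}P$ in degrees $-1,0$. The degrees $(1+x)x^z\overline P_j$ of these summands form a basis of $N$. So for each $n\in N$ there is exactly one Laurent monomial $K^n$ of degree $n$ in the $[K_{P_j}[z]]$. We have $K_{\overline S_j,z}=K^{\kappa_{j,z}}$.

\begin{de}
For a $\Gamma$-graded algebra $R$, let $R[G]=\bigoplus_{g\in G}R\,e^g$ be the group algebra, with the $e^g$ central and $Re^g$ in degree $g$. We denote by $R^\sharp$ its $G$-graded subalgebra $\bigoplus_{g\in G}R_{g(-1)}\,e^g$.
\end{de}

\begin{lem}\label{lem_Hall}
The map given on homogeneous elements by $u\mapsto\piH(u)\,e^{\deg u}$ is an isomorphism of $G$-graded algebras $\SD\to\DHa^\sharp$.
\end{lem}

\begin{proof}
It is a graded algebra homomorphism by construction. Every object of $C^b(\cP)$ is the direct sum of a contractible complex and the minimal projective resolution $C_V$ of its image $V$ in $D^b(Q)$. Hence the elements $[C_V]K^n$ span $\SD$. As $[V]$ and $n\in N$ vary, their images $[V]\,e^{\deg C_V+n}$ run exactly once through a basis of $\DHa^\sharp$.
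\end{proof}

For a module $M$ with minimal projective resolution $C_M=(P'\to P)$, put
\[
E_{M,z}=|\operatorname{Aut}M|^{-1}\,[K_{P'}[z]]^{-1}\,[C_M[z]].
\]
Its degree is $x^z(\overline P+x\overline{P'})-(1+x)x^z\overline{P'}=x^z\overline M$. For $V\in D^b(Q)$, let $E_V$ be the product of the $E_{M,z}$ over the indecomposable summands $M[z]$ of $V$, in an order for which only split extensions arise. Then $Z_V=\piH(E_V)$ is a nonzero multiple of $[V]$, and the degree of $E_V$ is the Poincar\'e polynomial
\[
h(V)=\sum_{z\in\Z}\overline{H^{-z}(V)}\,x^z .
\]

\section{The Hernandez--Leclerc isomorphism}\label{sec_HL}
By Happel \cite{Happel}, the indecomposable objects of $D^b(Q)$ are the $V(i,p)=\tau^{(\xi_i-p)/2}I_i$, $(i,p)\in\widehat I_\fg$, and the Auslander--Reiten triangles are
\begin{equation}\label{eq_AR}
V(i,p-2)\to\bigoplus_{i'\sim i}V(i',p-1)\to V(i,p)\to V(i,p-2)[1].
\end{equation}
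Such a triangle is a shift of a short exact sequence of modules, unless $V(i,p)=P_j[z+1]$ for some $j$ and $z$. In that case it reads
\begin{equation}\label{eq_ARproj}
I_j[z]\to (I_j/S_j)[z]\oplus(\operatorname{rad}P_j)[z+1]\to P_j[z+1]\to I_j[z+1].
\end{equation}

Define a group homomorphism $d:\cM\to G$ by $d(Y_{i,p})=h(V(i,p))$. For a dominant monomial $m=\prod Y_{i,p}^{u_{i,p}}$, put $V(m)=\bigoplus V(i,p)^{u_{i,p}}$, so that $d(m)=\deg E_{V(m)}$.

\begin{lem}\label{lem_monotone}
We have $d(A_{i,p-1})=\kappa_{j,z}$ if $V(i,p)=P_j[z+1]$, and $d(A_{i,p-1})=0$ if $V(i,p)$ is not a shifted projective. In particular, $m'\le m$ implies $d(m)-d(m')\in N^+$.
\end{lem}

\begin{proof}
The element $d(A_{i,p-1})$ is the alternating sum of the values of $h$ on the first three terms of \eqref{eq_AR}. For a shifted short exact sequence this is $0$. For \eqref{eq_ARproj} it is $x^z\overline S_j+x^{z+1}\overline S_j$.
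\end{proof}

Grade $\cY_t$ by $\Gamma$, giving $m$ the degree $d(m)(-1)$. By Lemma \ref{lem_monotone}, comparable monomials have the same degree. Hence $M_t(m)$ and $L_t(m)$ are homogeneous of degree $\overline{V(m)}$, and $\cK_t$ is a graded subalgebra.

\begin{teo}[{\cite[Thm.~8.2]{HL15}}]
There is an algebra isomorphism $\Phi:\cK_v\to\DHa$ sending each $M_t(m)$ to a nonzero multiple of $Z_{V(m)}$.
\end{teo}

In particular, $\Phi$ is $\Gamma$-graded. By \eqref{eq_triangular} we can write $\Phi(L_t(m))=\sum_{m'\le m}a(m,m')Z_{V(m')}$. The \emph{semi-derived $(q,t)$-character} of \cite[\S7]{Contu} is
\[
\cL_v(m)=\sum_{m'\le m}a(m,m')\,E_{V(m')}\,K^{d(m)-d(m')}.
\]
It has degree $d(m)$, and $\piH$ sends it to $\Phi(L_t(m))$. So Lemma \ref{lem_Hall} and $\Phi$ give a $G$-graded isomorphism
\begin{equation}\label{eq_Psi}
\Psi:\cK_v^\sharp\xrightarrow{\ \sim\ }\SD,\qquad L_t(m)\,e^{d(m)}\mapsto\cL_v(m),\qquad e^n\mapsto K^n\quad(n\in N),
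\end{equation}
such that $\piH(\Psi(fe^g))=\Phi(f)$. Note that $\cK_v^\sharp=\F\otimes\cK_t^\sharp$, because tensor products commute with direct sums.

\section{A lift of the seeds}\label{sec_lift}
In this section, $\cA_t(B)$ is any quantum cluster algebra equipped with an injective homomorphism $\varphi_t:\cA_t(B)\to\cK_t$ which sends each quantum cluster variable to some $L_t(m)$. As before, $m$ is called the label.

Consider a seed with exchange matrix $(b_{ik})$ and labels $m_i$. Put $d_i=d(m_i)$ and, for each mutable $k$,
\begin{equation}\label{eq_c}
c_k=-\sum_i b_{ik}\,d_i .
\end{equation}
Let $m_k'$ be the label produced by mutation at $k$, and put $d_k'=d(m_k')$. For $n\in N$, we define $[n]_+$ coordinatewise in the basis $(\kappa_{j,z})$.

\begin{lem}\label{lem_key}
The element $c_k$ lies in $N$, and for both signs $\epsilon$ we have
\begin{equation}\label{eq_key}
d_k+d_k'=\sum_i[\epsilon b_{ik}]_+\,d_i+[\epsilon c_k]_+ .
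\end{equation}
\end{lem}

\begin{proof}
Put $m_\pm=\prod_i m_i^{[\pm b_{ik}]_+}$, so that $c_k=d(m_-)-d(m_+)$. Lemma \ref{lem_max}, applied to the image under $\varphi_t$ of the exchange relation \eqref{eq_exchange}, gives
\begin{equation}\label{eq_labels}
m_km_k'=\max(m_+,m_-).
\end{equation}
By symmetry we may assume $m_+\le m_-$. Then $c_k\in N^+$ by Lemma \ref{lem_monotone}, so $[c_k]_+=c_k$ and $[-c_k]_+=0$. For either sign, both sides of \eqref{eq_key} equal $d(m_-)$.
\end{proof}

The \emph{extended matrix} of the seed is obtained from $(b_{ik})$ by adding frozen rows $\wt S_{j,z}$, for all $j\in I_\fg$ and $z\in\Z$. The entry in row $\wt S_{j,z}$ and column $k$ is the coefficient of $\kappa_{j,z}$ in $c_k$. Let $B^\sharp$ be the extended matrix of the initial seed, and let $\Lambda^\sharp$ be the extension of $\Lambda$ by zero. We write $\cA_t(B^\sharp)$ for the resulting quantum cluster algebra, with the new frozen variables inverted.

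\begin{prop}\label{prop_lift}\mbox{}
\begin{enumerate}
\item[(i)] Forming the extended matrix commutes with mutation.
\item[(ii)] There is an injective homomorphism $\psi:\cA_t(B^\sharp)\to\cK_t^\sharp$ which sends $X_{\wt S_{j,z}}$ to $e^{\kappa_{j,z}}$, and every other quantum cluster variable $\wt X$ to $L_t(m)e^{d(m)}$, where $m$ is the label of $\pi(\wt X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Mutate the extended matrix of a seed at $k$. Denote its new columns by $((b'_{il})_i,c'_l)$, and put $d'_i=d_i$ for $i\neq k$. We must show that $\sum_i b'_{il}d'_i+c'_l=0$. For $l=k$ this holds because the column changes sign and $b_{kk}=0$. For $l\ne k$, let $\epsilon$ be the sign of $b_{kl}$. The mutation rule \eqref{eq_mutation} gives
\[
\sum_i b'_{il}d'_i+c'_l=\Big(\sum_i b_{il}d_i+c_l\Big)+b_{kl}\Big(\sum_i[\epsilon b_{ik}]_+d_i+[\epsilon c_k]_+-d_k-d_k'\Big).
\]
The two brackets vanish by \eqref{eq_c} and \eqref{eq_key}.

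(ii) Define a homomorphism on the initial quantum torus by
\[
\iota:\cT(\Lambda^\sharp)\to\cT(\Lambda)[G],\qquad \wt X_i\mapsto X_i\,e^{d_i},\qquad X_{\wt S_{j,z}}\mapsto e^{\kappa_{j,z}}.
\]
The $\kappa_{j,z}$ are linearly independent, so $\iota$ sends distinct monomials to distinct monomials and is injective. We claim that $\iota(\wt X_i)=X_ie^{d_i}$ in every seed. Assume this for one seed and mutate at $k$. By (i), the new frozen part of column $k$ is $c_k$. The two exchange relations and \eqref{eq_key} therefore give
\[
X_ke^{d_k}\,\iota(\wt X_k')=\sum_{\epsilon=\pm}t^{r_\epsilon}X^{[\epsilon b_k]_+}\,e^{\sum_i[\epsilon b_{ik}]_+d_i+[\epsilon c_k]_+}=X_kX_k'\,e^{d_k+d_k'}.
\]
As $\cT(\Lambda)[G]$ is a domain, $\iota(\wt X_k')=X_k'e^{d_k'}$, which proves the claim.

Thus $\iota$ embeds $\cA_t(B^\sharp)$ in $\cA_t(B)[G]$, and setting all $e^g=1$ recovers $\pi$. Let $\psi$ be $\iota$ followed by $\varphi_t$, applied to the coefficients. It takes the stated values on the generators, and these lie in $\cK_t^\sharp$.
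\end{proof}

The algebra $\cA_t(B^\sharp)$ is thus $G$-graded, with $\deg\wt X=d(m)=\deg\cL_v(m)$ and $\deg X_{\wt S_{j,z}}=\kappa_{j,z}$, and $\psi$ is graded. On the initial cluster these are the degrees prescribed in \cite{Contu}.

\begin{ex}
In type $A_1$, take $V(1,2z)=S_1[z]$ and identify $\Gamma$ with $\Z$. The monomial $m_{k,l}=Y_{1,2k}Y_{1,2k+2}\cdots Y_{1,2l}$ has $d(m_{k,l})=x^k+\dots+x^l$. In the $T$-system relation exchanging $m_{k,l}$ and $m_{k+1,l+1}$, the two summands have highest monomials $m_{k,l+1}m_{k+1,l}$ and $1$. The value of $d$ on their quotient is $(1+x)(x^k+\dots+x^l)$. So the lift multiplies the second summand by $K_{\overline S_1,k}\cdots K_{\overline S_1,l}$.
\end{ex}

\section{The quantum cluster algebra structure on the semi-derived Hall algebra}

\subsection{The quivers}
We first check that the extended matrices are those of the quivers in \cite[\S8]{Contu}.

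\begin{con}
The quiver $\wt Q^{[a,b]}$ is obtained from $\widehat Q^{[a,b]}$ as follows: whenever $(i,p)$ is mutable and $V(i,p)=P_j[z+1]$, add a frozen vertex $\wt S_{j,z}$ and an arrow $\wt S_{j,z}\to(i,p)$.

Let $\fC$ have range $[-\infty,\infty]$. Applying to $\wt Q^{[a_s,b_s]}$ a sequence of mutations which leads from the seed of $\fC_-^{[a_s,b_s]}$ to that of $\fC_s$, one gets a quiver $\wt Q(\fC_s)$. The quiver $\wt Q(\fC)$ consists of $Q(\fC)$ and all the frozen vertices $\wt S_{j,z}$. A box $\fc$ is joined to these as in $\wt Q(\fC_s)$, for any $s$ such that $\fc$ is mutable in $Q(\fC_s)$.

In each case, the $\Lambda$-matrix is extended by zero and the new frozen variables are inverted.
\end{con}

\begin{lem}\label{lem_quiver}
Up to isolated frozen vertices, $\wt Q^{[a,b]}$ is given by the extended matrix of the seed of $\fC_-^{[a,b]}$. The quiver $\wt Q(\fC)$ is independent of the choices made, and is given by the extended matrix of the seed of $\fC$.
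\end{lem}

\begin{proof}
Let $(i,p)$ be mutable in $\widehat Q^{[a,b]}$. By \eqref{eq_order}, the vertices $(j,p-1)$ with $j\sim i$ lie in $J^{[a,b]}$. For the mutation at $(i,p)$ we therefore have
\[
\frac{m_-}{m_+}=\frac{m_{(i,p-2)}}{m_{(i,p+2)}}\prod_{j\sim i}\frac{m_{(j,p+1)}}{m_{(j,p-1)}}=A_{i,p-1},
\]
where $m_{(i,p+2)}$ or $m_{(j,p+1)}$ is the empty product if that vertex is absent. So $c_{(i,p)}=d(A_{i,p-1})$, and Lemma \ref{lem_monotone} gives the first assertion.

By Proposition \ref{prop_lift}(i), applied to $\cA_t(\widehat Q^{[a_s,b_s]})$, the quiver $\wt Q(\fC_s)$ is given by the extended matrix of the seed of $\fC_s$. Formula \eqref{eq_c} for a mutable box $\fc$ involves only the arrows at $\fc$ and the monomials of its neighbours. By Theorem \ref{teo_KKOP}(ii), these are the same for $\fC_s$ and for $\fC$.
\end{proof}

\begin{rem}
Dividing \eqref{eq_c} by $1+x$, we find that in every seed the entry of the exchange matrix in row $\wt S_{j,z}$ and column $k$ is
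\[
-\sum_i b_{ik}\sum_{r\le z}(-1)^{z-r}\,[H^{-r}(V(m_i)):S_j].
\]
\end{rem}

\subsection{Proof of Theorem \ref{teo_main}}\label{ss_main}
Lemma \ref{lem_quiver} and Proposition \ref{prop_lift} give a graded injection $\psi:\cA_t(\wt Q(\fC))\to\cK_t^\sharp$. Let $g\in G$. By Theorem \ref{teo_FHOO}, the algebra $\cK_t$ is generated by the homogeneous elements $L_t(m)$ with $m$ a label. So $(\cK_t)_{g(-1)}$ is spanned by products $f=L_t(m_1)\cdots L_t(m_r)$ of such elements for which $n=g-\sum_i d(m_i)$ lies in $N$. Each element
\[
fe^g=e^n\cdot L_t(m_1)e^{d(m_1)}\cdots L_t(m_r)e^{d(m_r)}
\]
is in the image of $\psi$. Hence $\psi$ is bijective, and
\[
\wt\theta=\Psi\circ(\F\otimes\psi)
\]
is a graded isomorphism. By \eqref{eq_Psi}, it has the stated values on the quantum cluster variables. Diagram \eqref{eq_diagram} commutes on these generators, so it commutes.

It remains to prove uniqueness. The $L_t(m)$ have distinct highest monomials, so they stay linearly independent in $\cY_v$. Thus $\SD\cong\cK_v^\sharp$ embeds in the quantum torus $\cY_v[G]$ and is a domain. The exchange relations then determine the images of all quantum cluster variables from those of the initial ones. \qed

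\subsection{Intervals}
Let $b\in\Z$, $-\infty\le a\le b$ and $J=J^{[a,b]}$. Let $\cM_J^+$ be the set of dominant monomials in the $Y_{i,p}$ with $(i,p)\in J$. Let $N_J\subset N$ be spanned by the $\kappa_{j,z}$ for which $\wt S_{j,z}$ is a vertex of $\wt Q^{[a,b]}$. With $(i,p)$ running through $J$, we denote by $\cK_t^{[a,b]}$ the subalgebra generated by the $L_t(Y_{i,p})$, by $\DHa^{[a,b]}$ the one generated by the $Z_{V(i,p)}$, and by $\SD^{[a,b]}$ the one generated by the $E_{V(i,p)}$ and the $K^n$, $n\in N_J$.

\begin{lem}\label{lem_convex}
If $m\in\cM_J^+$ and $m'\le m$ is dominant, then $m'\in\cM_J^+$ and $d(m)-d(m')\in N_J$.
\end{lem}

\begin{proof}
We may assume $m'\neq m$. Write $m/m'$ as a product of factors $A_{i,p-1}$, and order the variables occurring in these factors according to $\mathfrak s$. By \eqref{eq_order}, the first and the last of them occur only with positive exponents. As $m'$ is dominant, both divide $m$, so their indices lie in $J$. Since $J$ is an interval for this order, all the variables have their indices in $J$. Thus $m'\in\cM_J^+$, and each factor comes from a mutable vertex $(i,p)$. Now apply Lemma \ref{lem_monotone}.
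\end{proof}

\begin{teo}\label{teo_interval}
Theorem \ref{teo_main} remains true when $\wt Q(\fC)$, $Q(\fC)$, $\SD$, $\cK_v$, $\DHa$ are replaced by $\wt Q^{[a,b]}$, $\widehat Q^{[a,b]}$, $\SD^{[a,b]}$, $\cK_v^{[a,b]}$, $\DHa^{[a,b]}$.
\end{teo}

\begin{proof}
By Lemma \ref{lem_quiver} and Proposition \ref{prop_lift}, $\psi$ maps $\cA_t(\wt Q^{[a,b]})$ isomorphically onto a subalgebra $\mathcal B$ of $\cK_t^\sharp$. We claim that $\mathcal B$ is the span of the elements
\begin{equation}\label{eq_basis}
M_t(m)\,e^{d(m)+n},\qquad m\in\cM_J^+,\ n\in N_J .
\end{equation}
For $k\in[a,b]$, the box $[k,k]$ begins a chain of range $[k,b]$. By Theorem \ref{teo_KKOP}, every $Y_{i,p}$ with $(i,p)\in J$ is therefore a label, and so $\mathcal B$ contains the elements \eqref{eq_basis}. Conversely, all labels lie in $\cM_J^+$, by induction using \eqref{eq_labels}. So $\mathcal B$ is spanned by elements $fe^{d(m)+n}$, where $n\in N_J$ and $f\in\cK_t$ has highest monomial $m\in\cM_J^+$. These lie in the span of \eqref{eq_basis}, by \eqref{eq_triangular} and Lemma \ref{lem_convex}. This proves the claim.

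The elements \eqref{eq_basis} are part of a basis of $\cK_t^\sharp$. Hence $\wt\theta=\Psi\circ(\F\otimes\psi)$ is injective, and its image is the span of the $E_{V(m)}K^n$ with $m\in\cM_J^+$ and $n\in N_J$. This image is a subalgebra of $\SD^{[a,b]}$ containing the generators, so it equals $\SD^{[a,b]}$.

Setting all $e^g=1$ in the claim shows in the same way that the image of $\varphi_t$ is $\cK_t^{[a,b]}$, with basis $(M_t(m))_{m\in\cM_J^+}$. So the bottom row of the diagram consists of isomorphisms. The remaining assertions follow as in subsection \ref{ss_main}.
\end{proof}

\begin{rem}[Braid group action]
Lemma \ref{lem_Hall} also explains the formulas of \cite[Thm.~1.3]{Contu}. Take as given the braid group action on $\DHa$ which comes from \cite[Thm.~2.3]{KKOPbraid} and \cite[Thm.~8.1]{JLO}. Its generator $\sigma_i$ maps the component of degree $\gamma$ to that of degree $s_i\gamma$, where $s_i$ is the simple reflection of the root lattice $\Gamma$. Extend $s_i$ to $G$ by $\Z[x^{\pm1}]$-linearity. Then $ue^g\mapsto\sigma_i(u)e^{s_ig}$ defines a braid group action on $\DHa^\sharp\cong\SD$. It sends $K^n$ to $K^{s_in}$, and $E_{S_i,z}$ to $E_{S_i,z+1}K_{\overline S_i,z}^{-1}$, because $-x^z=x^{z+1}-(1+x)x^z$. The direct verification in \cite{Contu} does not presuppose the action on $\DHa$.
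\end{rem}

\appendix
\section{Conventions on quantum cluster algebras}\label{app}
We follow \cite{BZ}, allowing countable index sets. The exchange matrix $B=(b_{ik})$ of an ice quiver has a row for each vertex and a finitely supported column $b_k$ for each mutable vertex. The entry $b_{ik}$ is the number of arrows $i\to k$ minus the number of arrows $k\to i$. Arrows between frozen vertices are ignored. We write $[r]_+=\max(r,0)$, coordinatewise for vectors.

A skew-symmetric integer matrix $\Lambda=(\lambda_{ij})$ is \emph{compatible} with $B$ if $\sum_i b_{ik}\lambda_{ij}$ is positive for $j=k$ and zero otherwise. The quantum torus $\cT(\Lambda)$ has a $\Z[t^{\pm1/2}]$-basis of monomials $X^\alpha$, with $X^\alpha X^\beta=t^{\Lambda(\alpha,\beta)/2}X^{\alpha+\beta}$. Mutation at $k$ changes the signs of row $k$ and column $k$ of $B$. For $i,l\ne k$, it gives
\begin{equation}\label{eq_mutation}
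b'_{il}=b_{il}+b_{kl}\,[\epsilon b_{ik}]_+,
\end{equation}
where $\epsilon$ is the sign of $b_{kl}$ (either sign if $b_{kl}=0$). It replaces $X_k$ by the element $X_k'$ defined by
\begin{equation}\label{eq_exchange}
X_kX_k'=t^{r_+}X^{[b_k]_+}+t^{r_-}X^{[-b_k]_+},\qquad r_\pm=\tfrac12\sum_i\lambda_{ki}[\pm b_{ik}]_+ .
\end{equation}
It changes only row and column $k$ of $\Lambda$, by $\lambda'_{kj}=-\lambda'_{jk}=-\lambda_{kj}+\sum_i[b_{ik}]_+\lambda_{ij}$ for $j\neq k$.

By the quantum Laurent phenomenon \cite{BZ}, all quantum cluster variables lie in the initial torus. The subalgebra which they generate, the frozen ones included, is $\cA_t(B)$. We also write the quiver in place of $B$.

Suppose that we add frozen rows to $B$ and extend $\Lambda$ by zero. The formulas above show that the pair stays compatible. After any sequence of mutations, the old rows and the exponents $r_\pm$ are the same as without the extension, and the $\Lambda$-matrix is still the extension by zero.

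\end{document}
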